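\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}
\title{Quantisable line-graph families with prescribed classical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterated line-graphs of a digraph share one classical dynamics. For an aperiodic initial graph, however, they can be quantised indefinitely only if the graph is regular and the transition probabilities are uniform. We remove this restriction by combining line-graphs with vertex splitting. Every strongly connected digraph has arbitrarily fine quantisable line-graphs with exactly its topological dynamics. Such a family can reproduce a given Markov process exactly if and only if the amplitude of every periodic orbit is the reciprocal of an integer. Every other process is reproduced in the limit, together with its amplitudes, invariant measure and entropy. We also show that the non-zero spectrum of any irreducible stochastic matrix is that of an infinite family of orthostochastic matrices on line-graphs. This determines all non-zero spectra of primitive unistochastic matrices.
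\end{abstract}

\section{Introduction}

Quantum graphs have served as models of quantum chaos since the work of Kottos and Smilansky \cite{KS97}. The classical counterpart of a unitary propagator $U$ is the Markov chain with transition probabilities $|U_{ij}|^2$, and the semiclassical limit is a limit of large matrices \cite{Ta01}. To take this limit one needs growing graphs which can all be quantised and which all represent one classical system. In this paper we ask which classical systems can be obtained in this way.

Pako\'nski, Tanner and \.Zyczkowski \cite{PTZ03} proposed the iterated line-graphs $L^n(G)$ of a digraph $G$. They proved that all members of the family have the same periodic orbits, amplitudes, non-zero spectra and entropies, and they determined which members are quantisable. The answer is restrictive. If the adjacency matrix of $G$ is primitive, infinitely many members are quantisable only when $G$ is regular. All transition probabilities must then be equal, and both entropies are the logarithm of an integer. These authors closed by suggesting that more systems might be reached if the classical properties were only required to converge.

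A second construction starts from interval maps with integer slopes \cite{PZK01}. It gives bistochastic matrices, whose quantisability is an extra assumption. Berkolaiko, Keating and Smilansky \cite{BKS07} verified the assumption when all slopes have the same modulus. It holds for some maps with unequal slopes, and it fails for the map with slopes $2,3,6$ on six equal cells \cite{PZK01}.

We keep the line-graph framework of \cite{PTZ03} but allow different parts of the phase space to be resolved to different lengths. This gives three results, valid for any strongly connected digraph other than a cycle and any Markov process on it.
\begin{itemize}
\item The process is reproduced \emph{exactly} by arbitrarily fine quantisable line-graphs if and only if all its periodic orbit amplitudes are reciprocals of integers (theorem~\ref{thexact}). Every digraph carries such a process, so no restriction on the graph remains.
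\item \emph{Every} process is the limit of a quantisable family with the same topological dynamics. The invariant measures and entropies converge, and each amplitude is eventually exact (theorem~\ref{thlimit}). This carries out the suggestion of \cite{PTZ03}.
\item If only the non-zero eigenvalues of the transition matrix are prescribed, there is no obstruction at all, even for real propagators (theorem~\ref{thspec}).
\end{itemize}

The main tool for the first two results comes from symbolic dynamics. Vertex splitting is due to Williams \cite{Wi73}. Marcus \cite{Ma79} used it to present shifts of entropy $\ln m$, with $m$ an integer, by graphs of constant degree $m$; see also \cite{ACH83,Fr84,LM95}. We use his argument with a degree which varies from vertex to vertex. The closest predecessor of the third result is due to Chuysurichay \cite{Ch14}, who realised the non-zero spectrum of a primitive stochastic matrix \emph{of positive trace} by a \emph{bistochastic} matrix, and left the irreducible case open. We need no condition on the trace, and obtain an orthostochastic matrix.

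Section~\ref{secdef} introduces refinements of a digraph, and section~\ref{secdyn} treats stochastic processes on them. The main theorems are proved in section~\ref{secq}. Examples follow in section~\ref{secex}, and section~\ref{secco} lists what remains open.

\section{Refinements -- definitions and basic properties} \label{secdef}

All digraphs are finite and strongly connected. Loops and multiple edges are allowed. An edge $e\in E(G)$ leads from $s(e)\in V(G)$ to $t(e)\in V(G)$, the out- and in-degrees are $d^\pm(v)$, and the adjacency matrix $A^G$ counts edges. We call $G$ \emph{balanced} if $d^+(v)=d^-(v)$ for all $v$. The line-graph $L(G)$ has vertex set $E(G)$ and an edge $(e,f)$ whenever $t(e)=s(f)$. We assume throughout that the initial graph $G$ is not a cycle.

The phase space of $G$ is the compact space $X_G$ of two-sided infinite paths $x=(x_j)_{j\in\mathbb Z}$, $x_j\in E(G)$, with the shift $(\sigma x)_j=x_{j+1}$. A \emph{periodic orbit} of period $k$ is a closed path $\gamma=e_1\ldots e_k$.

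\begin{definition}
A \emph{refinement} of $G$ is a digraph $H$ with a graph homomorphism $\pi:H\to G$ which maps $X_H$ bijectively onto $X_G$. The \emph{cell} of an edge $f\in E(H)$ is the set $\{\pi(y):y\in X_H,\ y_0=f\}$. The refinement has \emph{depth} $n$ if $x_{-n},\ldots,x_n$ are constant on every cell.
\end{definition}

The map $\pi$ is a homeomorphism commuting with $\sigma$, and we use it to identify $X_H$ with $X_G$. The two graphs thus have the same periodic orbits. Hence $\Tr(A^H)^k=\Tr(A^G)^k$ for all $k\ge1$, so their non-zero adjacency eigenvalues and topological entropies agree. A refinement of a refinement is a refinement, and it has depth $n$ if either step does.

We regard $L(G)$ as a refinement of $G$ through $(e,f)\mapsto e$. The edges of $L^{2n}(G)$ are the paths of length $2n+1$ in $G$. Mapping each to its middle edge makes $L^{2n}(G)$ a refinement of depth $n$. Any refinement of depth $n$ has at least as many edges as this one, so its size tends to infinity with $n$.

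Further refinements are obtained by \emph{splitting} a vertex $v$ \cite[\S2.4]{LM95}. Divide the edges leaving $v$ into non-empty sets $E_1,E_2$. Replace $v$ by $v_1,v_2$ and let the edges of $E_i$ start at $v_i$. Then replace every edge ending at $v$, loops included, by two copies ending at $v_1$ and $v_2$. An infinite path of $G$ has exactly one lift, since the next edge decides which copy of $v$ is visited. The new graph is therefore a refinement. Each of its vertices has the same in-degree as the vertex below it.

The next lemma is the argument of \cite{Ma79,ACH83}, with $m$ allowed to depend on the vertex.

\begin{lemma} \label{lesplit}
Let $m$ and $k$ be positive integer functions on $V(G)$ such that
\begin{equation} \label{eqk}
 \sum_{e:\,s(e)=v}k(t(e))\ \ge\ m(v)\,k(v)\qquad\mbox{for all }v .
\end{equation}
Then $G$ has a refinement $H$ with at most $\sum_v k(v)d^-(v)$ edges such that
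\[
 d^-(u)=d^-(\pi u),\qquad d^+(u)\ge m(\pi u)\qquad\mbox{for all }u\in V(H).
\]
If (\ref{eqk}) is an equality for all $v$, then $d^+(u)=m(\pi u)$ for all $u$.
\end{lemma}
Proof: Suppose that $k$ is not constant, and let $K$ be its maximum. By strong connectivity some vertex $v$ with $k(v)=K$ has an outgoing edge $e_1$ with $k(t(e_1))<K$. Write $m=m(v)$. Then (\ref{eqk}) gives $d^+(v)>m$.

Choose further edges $e_2,\ldots,e_m$ leaving $v$. Two of the $m+1$ sums $\sum_{i\le j}k(t(e_i))$, $0\le j\le m$, agree modulo $m$. Hence a non-empty set $E_1\subset\{e_1,\ldots,e_m\}$ satisfies
\[
 \sum_{e\in E_1}k(t(e))=mk_1
\]
with an integer $k_1$. Here $0<k_1<K$, because $\sum_{i\le m}k(t(e_i))<mK$. Split $v$ according to $E_1$ and its complement, and put
\[
 k(v_1)=k_1,\qquad k(v_2)=K-k_1,\qquad m(v_1)=m(v_2)=m .
\]
The two copies of an edge into $v$ together contribute $K$ to the sum in (\ref{eqk}), as the edge did before. So (\ref{eqk}) holds in the new graph, and equalities remain equalities.

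This step preserves $\sum k(v)$ and $\sum k(v)d^-(v)$, and it adds a vertex. After finitely many steps $k$ is therefore constant, and (\ref{eqk}) then reads $d^+\ge m$. The number of edges is $\sum d^-(u)\le\sum k(u)d^-(u)$. \hfill$\Box$

\section{Families of refinements -- stochastic dynamics} \label{secdyn}

A \emph{process} on $G$ is a positive function $p$ on $E(G)$ with $\sum_{s(e)=v}p(e)=1$ for all $v$. Its transition matrix, and the \emph{amplitude} of a path $\gamma=e_1\ldots e_k$, are
\[
 T_{vw}=\sum_{e:\,v\to w}p(e),\qquad a_\gamma=p(e_1)\cdots p(e_k).
\]
Since $G$ is not a cycle, $a_\gamma<1$ for every periodic orbit. The stationary Markov measure on $X_G$ is denoted by $\mu_p$. The \emph{simple random walk} is the process $p(e)=1/d^+(s(e))$.

Let $h(\nu)$ be the metric entropy of a $\sigma$-invariant probability measure $\nu$. We use two standard facts \cite{PT82,Wa82}. First, these measures form a weakly compact set, on which $h$ is upper semicontinuous. Second, for positive edge weights $w$, the spectral radius $\lambda(W)$ of the matrix $W_{uv}=\sum_{e:\,u\to v}w(e)$ obeys the variational principle
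\begin{equation} \label{eqvar}
 \ln\lambda(W)=\max_\nu\Bigl\{h(\nu)+\int\ln w(x_0)\,d\nu\Bigr\},
\end{equation}
and the maximiser is unique. If $w=p$ is a process, the maximum is $0$ and the maximiser is $\mu_p$.

\begin{definition}
Processes on $G$ and on a refinement of $G$ are \emph{equivalent} if they give every periodic orbit the same amplitude.
\end{definition}

\begin{lemma} \label{leequiv}
Let a process $q$ on a refinement $H$ be equivalent to $p$. Then there is a positive function $g$ on $V(H)$ with
\begin{equation} \label{eqgauge}
 q(f)=p(\pi f)\,\frac{g(t(f))}{g(s(f))} .
\end{equation}
The two transition matrices have the same non-zero eigenvalues, with multiplicities. Moreover $\mu_q=\mu_p$, so the metric entropies agree.
\end{lemma}
Proof: Fix a vertex $o$, and let $g(u)$ be the product of $q(f)/p(\pi f)$ along a path from $o$ to $u$. Closing two such paths by the same return path shows that $g$ is well defined, and (\ref{eqgauge}) follows.

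The trace of the $k$-th power of a transition matrix is the sum of the amplitudes of the closed paths of length $k$. These traces determine the non-zero eigenvalues.

Finally, (\ref{eqgauge}) and invariance give $\int\ln p\,d\mu_q=\int\ln q\,d\mu_q=-h(\mu_q)$. So $\mu_q$ is the maximiser in (\ref{eqvar}) for $w=p$. \hfill$\Box$

\medskip
We now show that any graph can be balanced without changing its simple random walk.

\begin{theorem} \label{thbal}
For every $n$, the graph $G$ has a balanced refinement $H_n$ of depth $n$ whose simple random walk is equivalent to that of $G$. Every degree of $H_n$ is an out-degree of $G$. If $\Delta$ is the least common multiple of these out-degrees, then $|E(H_n)|\le C\Delta^{2n}$ with $C$ independent of $n$.
\end{theorem}
Proof: The stationary distribution $\rho$ of the simple random walk on $G$ is positive and rational. Choose $C>0$ such that all $C\rho(v)/d^+(v)$ are integers.

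A vertex $u$ of $L^{2n}(G)$ is a path through vertices $v_0,\ldots,v_{2n}$ of $G$, and $d^+(u)=d^+(v_{2n})$. The simple random walks on $G$ and $L^{2n}(G)$ are therefore equivalent. Define the positive integers
\[
 k(u)=\frac{C\Delta^{2n}\rho(v_0)}{d^+(v_0)\cdots d^+(v_{2n})} .
\]
Stationarity and normalisation of $\rho$ give, in $L^{2n}(G)$,
\[
 \sum_{f:\,t(f)=u}k(s(f))=d^+(u)\,k(u),\qquad \sum_u d^+(u)k(u)=C\Delta^{2n}.
\]
The first identity is (\ref{eqk}), with equality and with $m=d^+$, for the graph with all edges reversed. Apply lemma~\ref{lesplit} to that graph and reverse the edges back. Every vertex above $u$ now has both in-degree and out-degree equal to $d^+(u)$. This proves all the claims. \hfill$\Box$

\medskip
It remains to see which processes become simple random walks on some refinement. This takes two steps.

\begin{lemma} \label{leint}
Let $m$ be a positive integer function on $E(G)$, and let $W$ be the matrix of the weights $1/m(e)$. If $\lambda(W)\ge1$, then $G$ has a refinement $G'$ with
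\[
 d^+(s(f))\ge m(\pi f)\qquad\mbox{for all }f\in E(G').
\]
If $\lambda(W)=1$, equality can be achieved for all $f$.
\end{lemma}
Proof: If $\lambda(W)=1$, the rational matrix $W$ has a positive rational vector $r$ with $Wr=r$. If $\lambda(W)>1$, any rational $r$ close to the Perron vector is positive and satisfies $Wr\ge r$. Scale $r$ so that all $k(e)=r(t(e))/m(e)$ are integers. Then
\[
 \sum_{e':\,s(e')=t(e)}k(e')=(Wr)(t(e))\ \ge\ r(t(e))=m(e)k(e),
\]
with equality if $\lambda(W)=1$. This is (\ref{eqk}) for $L(G)$. Let $G'$ be the refinement of $L(G)$ given by lemma~\ref{lesplit}. An edge $f$ of $G'$ lies above $e\in E(G)$ exactly when $s(f)$ lies above the vertex $e$ of $L(G)$, and the claim follows. \hfill$\Box$

\begin{lemma} \label{learith}
Suppose that $1/a_\gamma$ is an integer for every periodic orbit $\gamma$. Then $p$ is equivalent to the simple random walk on some refinement of $G$.
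\end{lemma}
Proof: Fix a vertex $o$. Let $\Lambda_v\subset\mathbb R$ be the additive group generated by the numbers $1/a_\alpha$, where $\alpha$ runs over the paths from $o$ to $v$. If $\beta$ is a fixed path from $v$ to $o$, each $1/(a_\alpha a_\beta)$ is an integer. Hence $\Lambda_v\subset a_\beta\mathbb Z$, and so $\Lambda_v=c(v)\mathbb Z$ for some $c(v)>0$.

Appending an edge $e$ to a path shows that $p(e)^{-1}\Lambda_{s(e)}\subset\Lambda_{t(e)}$. There is therefore a positive integer $m(e)$ with
\[
 \frac1{m(e)}=p(e)\,\frac{c(t(e))}{c(s(e))} .
\]
The weights $1/m$ and $p$ have the same product around every closed path. Their matrices are similar, so $\lambda(W)=1$. Now apply lemma~\ref{leint}. \hfill$\Box$

\section{The quantisation of families of refinements} \label{secq}

\subsection{Unitary propagation on refinements}

A matrix $P$ is \emph{unistochastic} if $P_{ij}=|U_{ij}|^2$ for a unitary $U$, and \emph{orthostochastic} if $U$ can be taken real. A digraph is \emph{quantisable} if its adjacency matrix has the zero-pattern of a unitary matrix.

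For a line-graph $L(H)$ this pattern consists of one full block for each vertex of $H$. The rows of the block are the incoming edges and its columns are the outgoing edges. Thus $L(H)$ is quantisable exactly when $H$ is balanced \cite{PTZ03}.

\begin{definition}
A \emph{quantisation} of $G$ of depth $n$ is a refinement $H$ of depth $n$, together with a unitary matrix $U$ having the zero-pattern of $A^{L(H)}$. Its \emph{size} is $N=|E(H)|$. Its \emph{classical process} is the process $P_{ef}=|U_{ef}|^2$ on $L(H)$. It is \emph{flat} if $P_{ef}=1/d^+(t(e))$ whenever $t(e)=s(f)$.
\end{definition}

Every balanced refinement has a flat quantisation, with a discrete Fourier matrix in each block. Its classical process is equivalent to the simple random walk on $H$. In any quantisation $P$ is bistochastic, so $\mu_P$ gives every cell the same mass $1/N$.

\subsection{Families with fixed classical dynamics}

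\begin{theorem} \label{thexact}
For a process $p$ on $G$ the following are equivalent:
\begin{enumerate}
\item $1/a_\gamma$ is an integer for each of the finitely many periodic orbits $\gamma$ which visit no vertex twice;
\item $G$ has a quantisation whose classical process is equivalent to $p$;
\item for every $n\ge1$, $G$ has a flat quantisation of depth $n$ whose classical process is equivalent to $p$.
\end{enumerate}
The family in (iii) can be chosen with bounded degrees and with sizes $N_n\le C^n$. All its members have the periodic orbits, amplitudes, non-zero adjacency and transition spectra, invariant measure and entropies of $(G,p)$.
\end{theorem}
Proof: Assume (i). Every closed path decomposes into cycles without repeated vertices, so $1/a_\gamma$ is an integer for all periodic orbits. By lemma~\ref{learith}, $p$ is equivalent to the simple random walk on a refinement $G'$. Apply theorem~\ref{thbal} to $G'$ and take flat quantisations. This gives (iii) with the stated bounds. The list of invariants follows from section~\ref{secdef} and lemma~\ref{leequiv}.

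Clearly (iii) implies (ii). Assume (ii), and apply (\ref{eqgauge}) to the refinement $L(H)$. It gives
\[
 P_{ef}=\frac{p(\pi e)}{g(e)}\;g(f)\qquad\mbox{whenever }t(e)=s(f).
\]
So the block of $P$ at each vertex $u$ of $H$ has rank one. Its rows have sum $1$ and are therefore equal. Its columns have sum $1$, so all its entries are $1/d^-(u)$. Every amplitude is a product of such entries, which proves (i). \hfill$\Box$

\medskip
The simple random walk always satisfies (i). Hence:

\begin{corollary} \label{coall}
Every strongly connected digraph other than a cycle has an infinite family of quantisable line-graphs, of bounded degree and unbounded depth, which reproduce exactly its topological dynamics and its simple random walk.
\end{corollary}

One might hope to reach all processes by giving up the line-graph pattern. This is not possible. The proof uses the polygon inequality for two rows of a unitary matrix, as in \cite{PZK01}.

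\begin{theorem} \label{thhalf}
Let $H$ be any refinement of $L(G)$ without multiple edges. Suppose that a process on $H$ is equivalent to $p$ and has a unistochastic transition matrix $P$. Then $a_\gamma\le1/2$ for every periodic orbit.
\end{theorem}
Proof: The edge of $G$ below an edge $(u,w)$ of $H$ depends only on $u$. By (\ref{eqgauge}) the non-zero entries of $P$ therefore have the form $P_{uw}=\alpha_u\beta_w$, with positive factors.

Suppose that $0<P_{uw}<1$. Then $P_{u'w}>0$ for some $u'\ne u$. Orthogonality of the rows $u$ and $u'$ of the unitary matrix gives
\[
 \sqrt{\alpha_u\alpha_{u'}}\;\beta_w\le\sqrt{\alpha_u\alpha_{u'}}\sum_{w'}\beta_{w'},
\]
where $w'$ runs over the other common successors of $u$ and $u'$. Hence $P_{uw}\le1-P_{uw}$. Every entry of $P$ is thus equal to $1$ or at most $1/2$. Since $a_\gamma<1$, the claim follows. \hfill$\Box$

\subsection{Families with convergent classical dynamics}

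Both obstructions disappear in the limit.

\begin{theorem} \label{thlimit}
Let $p$ be any process on $G$. There are quantisations of $G$ of depth $n=1,2,\ldots$ whose classical processes $P_n$ have the following properties:
\begin{enumerate}
\item every periodic orbit of period at most $n$ has the same amplitude under $P_n$ as under $p$; in particular $\Tr P_n^k=\Tr T^k$ for $1\le k\le n$;
\item $\mu_{P_n}\to\mu_p$ weakly;
\item $h(\mu_{P_n})\to h(\mu_p)$.
\end{enumerate}
\end{theorem}
Proof: We first approximate the measure and the entropy, and then correct the short orbits. Write $\mu=\mu_p$ and $I(x)=-\ln p(x_0)\ge0$. Then $h(\mu)=\int I\,d\mu>0$.

\emph{Step 1: integer weights.} Fix $0<\varepsilon<1$ and an integer $\ell\ge1/\varepsilon$. The measure $\mu$ is ergodic and has no atoms. By Rokhlin's lemma \cite{Pe83} there is a Borel set $B$ such that $B,\sigma B,\ldots,\sigma^{\ell-1}B$ are disjoint and the complement $Z$ of their union has arbitrarily small measure.

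We may take $B$ to be a finite union of cylinders. Indeed, approximate it in measure by such a union $B'$, and use $B'\setminus\bigcup_{0<j<\ell}\sigma^jB'$. Choose $B$ so that
\[
 \mu(Z)\,\max\ln\lceil e^I\rceil\le\varepsilon h(\mu).
\]
With $I_\ell=\sum_{j=0}^{\ell-1}I\circ\sigma^j$, define a positive integer function on $X_G$ by
\[
 m=\bigl\lfloor e^{(1-\varepsilon)I_\ell}\bigr\rfloor\ \mbox{ on }B,\qquad
 m=\lceil e^{I}\rceil\ \mbox{ on }Z,\qquad m=1\ \mbox{ elsewhere}.
\]
Every invariant measure $\nu$ satisfies $\int_BI_\ell\,d\nu=\int_{X_G\setminus Z}I\,d\nu$ and $\nu(B)\le\varepsilon$. Since $y/2\le\lfloor y\rfloor\le y$ for $y\ge1$, we obtain
\begin{align}
 \int\ln m\,d\mu&\le h(\mu), \label{equp}\\
 \int\ln m\,d\nu&\ge(1-\varepsilon)\int I\,d\nu-\varepsilon\qquad\mbox{for every invariant }\nu. \label{eqlow}
\end{align}

\emph{Step 2: a simple random walk close to $p$.} The function $m$ depends on finitely many coordinates, so it is a function on the edges of some $L^{2j}(G)$. By (\ref{eqvar}) and (\ref{equp}), the matrix of the weights $1/m$ has spectral radius at least $1$. Lemma~\ref{leint} gives a refinement $G_\varepsilon$ on which $d^+\ge m$. Let $\nu_\varepsilon$ be the measure of its simple random walk. Then
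\[
 h(\nu_\varepsilon)=\int\ln d^+\,d\nu_\varepsilon\ge\int\ln m\,d\nu_\varepsilon .
\]
Together with (\ref{eqvar}) and (\ref{eqlow}) this yields
\begin{equation} \label{eqnear}
 -\varepsilon(1+\max I)\le h(\nu_\varepsilon)-\int I\,d\nu_\varepsilon\le0 .
\end{equation}
Let $\varepsilon\to0$. By upper semicontinuity, any weak limit point $\nu$ satisfies $h(\nu)-\int I\,d\nu\ge0$, and so it equals $\mu$. Thus $\nu_\varepsilon\to\mu$, and (\ref{eqnear}) gives $h(\nu_\varepsilon)\to h(\mu)$.

\emph{Step 3: the short orbits.} Fix $n$ and put $\varepsilon=1/(n+1)$. Apply theorem~\ref{thbal} to $G_\varepsilon$ to get a balanced refinement $H$ of depth $r\ge n$. Its degrees are bounded independently of $r$, and its flat quantisation has invariant measure $\nu_\varepsilon$.

The vertex of $H$ at which the edge of time $0$ starts determines $x_{-r},\ldots,x_{r-1}$. This is because both the incoming and the outgoing edge determine these coordinates, and any incoming edge can be followed by any outgoing one. There are finitely many points of period at most $n$. For large $r$, the primitive orbits of period at most $n$ are therefore pairwise vertex-disjoint cycles in $H$ without repeated vertices.

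Let $\gamma$ be one of them. Since $H$ is not a cycle, $\gamma$ passes through $b\ge1$ vertices of degree $d\ge2$. At each of these we replace the Fourier matrix by the unitary matrix
\[
 1+(e^{i\theta}-1)\,ww^{\rm T},\qquad
 w=\Bigl(\tfrac1{\sqrt2},\tfrac1{\sqrt{2(d-1)}},\ldots,\tfrac1{\sqrt{2(d-1)}}\Bigr)^{\rm T},
\]
where the first row and column belong to the edges of $\gamma$. For $0<\theta<\pi$ no entry vanishes, and the first diagonal entry has squared modulus $\cos^2(\theta/2)$. Choose $\cos^2(\theta/2)=a_\gamma^{1/b}$. Doing this for every $\gamma$ defines $P_n$, and (i) holds.

Every cell still has mass $1/N$. So $\mu_{P_n}$ agrees with $\nu_\varepsilon$ on all cylinders in $x_{-n},\ldots,x_n$, which gives (ii). Finally,
\[
 h(\mu_{P_n})=-\frac1N\sum_{e,f}(P_n)_{ef}\ln(P_n)_{ef}.
\]
The number of terms we have altered is bounded independently of $r$, while $N\to\infty$ with $r$. Taking $r$ large enough gives $|h(\mu_{P_n})-h(\nu_\varepsilon)|<1/n$, and (iii) follows. \hfill$\Box$

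\medskip
These families also have the usual semiclassical properties; the argument is the standard one, compare \cite{BKS07}. Let $\phi$ be a function of $x_{-r},\ldots,x_r$. In a quantisation of depth $n\ge r$, let $\Op(\phi)$ be the diagonal matrix of its values on the cells.

\begin{corollary} \label{coqe}
Take a family from theorem~\ref{thexact} or theorem~\ref{thlimit}. Let $U_n$ be any unitary matrices with squared moduli $P_n$, and let $\psi_1,\ldots,\psi_{N_n}$ be any orthonormal eigenbasis of $U_n$. Then
\[
 U_n^k\,\Op(\phi)\,U_n^{-k}=\Op(\phi\circ\sigma^k)\qquad(0\le k\le n-r),
\]
and
\[
 \frac1{N_n}\sum_j\Bigl|\langle\psi_j,\Op(\phi)\psi_j\rangle-\int\phi\,d\mu_p\Bigr|^2\longrightarrow0 .
\]
For the family of theorem~\ref{thexact} the last expression is $O(1/\ln N_n)$.
\end{corollary}
Proof: If $t(e)=s(f)$, the value of $\phi$ on the cell $f$ is the value of $\phi\circ\sigma$ on the cell $e$. Hence $U_n\Op(\phi)=\Op(\phi\circ\sigma)U_n$ as long as both functions are constant on cells. Iteration gives the first claim.

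For the second, assume $\int\phi\,d\mu_p=0$ and put $\phi_k=k^{-1}\sum_{j<k}\phi\circ\sigma^j$ with $k\le n-r$. Replacing $\phi$ by $\phi_k$ does not change the matrix elements $\langle\psi_j,\Op(\phi)\psi_j\rangle$. So the expression is at most
\[
 N_n^{-1}\Tr\Op(|\phi_k|^2)=\int|\phi_k|^2\,d\mu_{P_n}.
\]
For fixed $k$ this tends to $\int|\phi_k|^2d\mu_p$, which is $O(1/k)$ for a finite irreducible Markov chain. In the exact case $\mu_{P_n}=\mu_p$, and we take $k=n-r$ and use $N_n\le C^n$. \hfill$\Box$

\subsection{Families with a prescribed transition spectrum}

Discussions of spectral statistics usually involve the classical dynamics through the eigenvalues of its transition matrix, above all through the spectral gap \cite{Ta01,PTZ03}. These eigenvalues can always be kept exactly, if the graphs are no longer required to be refinements.

\begin{theorem} \label{thspec}
Let $T$ be any irreducible stochastic matrix. There are irreducible orthostochastic matrices $P_n$, of sizes tending to infinity, such that
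\[
 \det(1-zP_n)=\det(1-zT).
\]
Each $P_n$ has the zero-pattern of a quantisable line-graph, with degrees bounded independently of $n$.
\end{theorem}

We prepare the proof by two lemmas. The first uses row operations on polynomial matrices, in the manner of \cite{KOR00}. Making the stationary vector rational is also the first step in \cite{Ch14}. We write $\one$ for a column of ones.

\begin{lemma} \label{lepoly}
Let $T$ be stochastic with $T^K>0$ entrywise, $K\ge1$. There are a matrix polynomial $M(z)=\sum_{k=1}^{K+1}M_kz^k$ with non-negative coefficients, and a positive rational row vector $w$, such that
\begin{enumerate}
\item $\det(1-M(z))=\det(1-zT)$;
\item $M(1)\one=\one$, \ $wM(1)=w$ \ and \ $wM'(1)\one=1$;
\item for some index $o$, row $o$ of both $M_K$ and $M_{K+1}$ is strictly positive;
\item for each $i$, the degrees $k$ for which row $i$ of $M_k$ is non-zero form an interval.
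\end{enumerate}
\end{lemma}
Proof: Let $\rho$ be the stationary distribution of $T$. Choose diagonal matrices $D_1,D_2$ with positive diagonals such that $D_1+D_2=1$ and $\rho D_1$ is rational. For $\varepsilon>0$ and a real square matrix $C$, put
\[
 Q(z)=\sum_{k=1}^K(\varepsilon zT)^k+z^KC,\qquad
 S(z)=\begin{pmatrix}1&Q(z)\\0&1\end{pmatrix},\qquad
 \tilde T=\begin{pmatrix}TD_1&TD_2\\TD_1&TD_2\end{pmatrix}.
\]
Define $M$ by $1-M(z)=S(z)(1-z\tilde T)$, that is,
\[
 M=\begin{pmatrix}(1+Q)zTD_1&(1+Q)zTD_2-Q\\ zTD_1&zTD_2\end{pmatrix}.
\]
Since $\det S=1$ and $\det(1-z\tilde T)=\det(1-z(D_1+D_2)T)$, property (i) holds.

The matrix $\tilde T$ is stochastic, with stationary distribution $\tilde\rho=(\rho D_1,\rho D_2)$. Put
\[
 w=\tilde\rho\,S(1)^{-1}=\bigl(\rho D_1,\ \rho D_2-\rho D_1Q(1)\bigr).
\]
The first two identities in (ii) are immediate. The third follows from $M'(1)=S(1)\tilde T-S'(1)(1-\tilde T)$.

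For $C=0$ the upper half of $M_k$ is
\[
 \varepsilon^{k-1}T^k\,(D_1,\ D_2-\varepsilon)\quad\mbox{for }k\le K,\qquad
 \varepsilon^{K}T^{K+1}(D_1,\ D_2)\quad\mbox{for }k=K+1 .
\]
Fix $\varepsilon$ so small that $D_2-\varepsilon$ has positive diagonal and $w>0$. Then all coefficients are non-negative, and (iii) and (iv) hold.

The matrix $C$ affects only the upper halves of $M_K$ and $M_{K+1}$, which are strictly positive. All these properties therefore persist for small $C$. As $C$ varies near zero, $\rho D_1C$ covers a neighbourhood of zero. So $C$ can be chosen to make $w$ rational. \hfill$\Box$

\medskip
Define the \emph{flow} $\Phi(i,j,k)=w_i(M_k)_{ij}$, and let $\Sigma$ be its support. Property (ii) says that
\begin{equation} \label{eqflow}
 \sum_{j,k}\Phi(i,j,k)=w_i,\qquad \sum_{i,k}\Phi(i,j,k)=w_j,\qquad \sum_{i,j,k}k\,\Phi(i,j,k)=1 .
\end{equation}
A \emph{unit flow} $[i,j,k]$ is the indicator function of one triple in $\Sigma$. A \emph{switch} is a pair
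\[
 Y^+=[i,j,a+b]+[i',j',a'+b'],\qquad Y^-=[i,j',a+b']+[i',j,a'+b],
\]
where $a,a'\ge1$ and $b,b'\ge0$ are integers and all four triples lie in $\Sigma$. Indices may coincide. A \emph{mixed switch} is a flow $\tau Y^++(1-\tau)Y^-$ with $0<\tau<1$. The next lemma confines all irrational numbers to the parameters $\tau$.

\begin{lemma} \label{leswitch}
There is a positive integer $q$ such that all $qw_i$ are integers and $q\Phi$ is a finite sum of unit flows and mixed switches.
\end{lemma}
Proof: Let $\mathcal Z\subset\mathbb R^\Sigma$ be the space on which all the sums in (\ref{eqflow}) vanish. It contains every difference $Y^+-Y^-$, and we claim that these differences span it. By duality it suffices to show that a function $\xi$ orthogonal to all of them has the form $\xi(i,j,k)=\alpha_i+\beta_j+ck$.

Take first $i=i'=o$, $a=K+1$, $a'=K$ and $b=b'=0$. This shows that $\xi(o,j,K+1)-\xi(o,j,K)$ does not depend on $j$. After subtracting a function $\beta_j+ck$, we may assume that $\xi(o,j,K)=\xi(o,j,K+1)=0$ for all $j$.

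Next let $(i,j,k)$ and $(i,j',k')$ lie in $\Sigma$, with $|k-k'|\le1$. Use the switch with $a=\min(k,k')$, $b=k-a$, $b'=k'-a$, $i'=o$ and $a'=K$. It gives $\xi(i,j,k)=\xi(i,j',k')$. By lemma~\ref{lepoly}(iv), $\xi$ now depends only on $i$. This proves the claim.

The equations (\ref{eqflow}) have rational coefficients, so they have rational solutions $\Phi_0\in\mathbb R^\Sigma$ arbitrarily close to $\Phi$. Expand $\Phi-\Phi_0$ in a fixed basis of differences:
\[
 \Phi=\Phi_0+\sum_l t_l\,(Y_l^+-Y_l^-).
\]
The $t_l$ are arbitrarily small. By dropping terms, and exchanging $(j,b)$ with $(j',b')$ where necessary, we may assume $t_l>0$. Choose rational $\theta_l\in(t_l,2t_l)$ and put $\tau_l=t_l/\theta_l$. Then
\[
 \Phi=\Bigl(\Phi_0-\sum_l\theta_lY_l^-\Bigr)+\sum_l\theta_l\bigl(\tau_lY_l^++(1-\tau_l)Y_l^-\bigr).
\]
The first bracket is rational. It is positive on $\Sigma$ if $\Phi_0$ is close enough to $\Phi$. Let $q$ be a common denominator of its values, the $\theta_l$ and the $w_i$. \hfill$\Box$

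\medskip\noindent
Proof of theorem~\ref{thspec}: Suppose first that $T$ is primitive.

\emph{Step 1: a network of $2\times2$ scatterers.} For each index $i$ take a set of $n_i=qw_i$ states, called hub $i$. We add further states and define a matrix $R$, treating the terms of lemma~\ref{leswitch} one at a time.
\begin{itemize}
\item For a unit flow $[i,j,k]$, draw a path of $k$ steps from a state of hub $i$ to a state of hub $j$.
\item For a mixed switch, draw paths of $a-1$ and $a'-1$ steps from states of the hubs $i$ and $i'$ to states $x$ and $x'$. Draw paths of $b$ and $b'$ steps from states $y$ and $y'$ to states of the hubs $j$ and $j'$. Put $R_{xy}=R_{x'y'}=\tau$ and $R_{xy'}=R_{x'y}=1-\tau$.
\end{itemize}
Each step of a path has weight $1$. All states used, other than the hub states named, are new. A path of zero steps consists of the hub state itself.

By (\ref{eqflow}), hub $i$ is needed exactly $n_i$ times as a start and $n_i$ times as an end. We use each of its states once in each role. Up to separate permutations of its rows and columns, $R$ is then a direct sum of blocks
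\begin{equation} \label{eqblocks}
 (1)\qquad\mbox{and}\qquad\begin{pmatrix}\tau&1-\tau\\1-\tau&\tau\end{pmatrix}.
\end{equation}

Let $\Omega$ be the set of all states. Let $\Pi$ be the projection which averages over each hub and fixes the new states. Write $\Pi=\Pi_1\Pi_2$, where $\Pi_1$ merges each hub into a single state and $\Pi_2$ spreads that state uniformly over the hub. Then $\det(1-z\Pi R)=\det(1-z\Pi_2R\Pi_1)$.

The new states carry no cycle, so their block in $1-z\Pi_2R\Pi_1$ has determinant $1$. Its Schur complement is $1$ minus the generating matrix of the paths from hub to hub. The $(i,j)$ entry of that matrix is $n_i^{-1}\sum_kq\Phi(i,j,k)z^k=M_{ij}(z)$. Hence
\begin{equation} \label{eqPiR}
 \det(1-z\Pi R)=\det(1-M(z))=\det(1-zT).
\end{equation}

\emph{Step 2: making the averaging unitary.} By Dirichlet's theorem there is a prime $\kappa-1$ such that $4\prod_in_i$ divides $\kappa$. By Paley's theorem \cite{Pa33} there is then a real orthogonal matrix of order $\kappa$ with all entries $\pm\kappa^{-1/2}$.

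Let $\Gamma$ be the permutation matrix which rotates each hub cyclically and fixes the new states. Since every $n_i$ divides $\kappa$, we have $\Pi=\kappa^{-1}\sum_{g\in\mathbb Z_\kappa}\Gamma^g$. For $n\ge2$ define $P_n$ on $\Omega\times\mathbb Z_\kappa^n$ by
\[
 P_n\bigl((x,g_1,\ldots,g_n),(y,g_2,\ldots,g_{n+1})\bigr)=\kappa^{-1}\,(\Gamma^{g_n}R)_{xy},
\]
all other entries being zero.

For fixed $g_2,\ldots,g_n$, the submatrix with rows $(x,g_1)$ and columns $(y,g_{n+1})$ is $\Gamma^{g_n}R\otimes J_\kappa/\kappa$, where $J_\kappa$ is the matrix of ones. Up to permutations of rows and columns, $P_n$ is therefore a direct sum of the blocks (\ref{eqblocks}) tensored with $J_\kappa/\kappa$. Each factor is orthostochastic, and hence so is $P_n$.

These blocks are square and positive, of order $\kappa$ or $2\kappa$. Take them as the vertices of a graph, and regard each index as an edge from the block containing its column to the block containing its row. This graph is balanced, and its line-graph has the pattern of $P_n$.

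A closed path of length $k$ has a $k$-periodic sequence of labels $g$. Thus
\[
 \Tr P_n^k=\kappa^{-k}\sum_{g_1,\ldots,g_k}\Tr\bigl(\Gamma^{g_1}R\cdots\Gamma^{g_k}R\bigr)=\Tr(\Pi R)^k .
\]
With (\ref{eqPiR}) this gives $\det(1-zP_n)=\det(1-zT)$.

\emph{Step 3: periodic matrices and irreducibility.} If $T$ has period $d>1$, then $\det(1-zT)=\det(1-z^dT_0)$, where $T_0$ is a primitive stochastic diagonal block of $T^d$. Construct $P_n$ for $T_0$. The block-cyclic matrix with one block $P_n$ and $d-1$ identity blocks is orthostochastic, is again a direct sum of positive blocks up to permutations, and has the required determinant.

Finally, a bistochastic matrix is a direct sum of irreducible ones, each contributing an eigenvalue $1$. This eigenvalue is simple for $T$, so all our matrices are irreducible. \hfill$\Box$

\begin{corollary} \label{cobh}
A list $(\lambda_1,\ldots,\lambda_r)$ of non-zero complex numbers, ordered by decreasing modulus, is the non-zero spectrum of a primitive unistochastic matrix if and only if
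\begin{enumerate}
\item $\lambda_1=1$ and $|\lambda_i|<1$ for $i>1$;
\item the list is invariant under complex conjugation;
\item the sums $s_k=\sum_i\lambda_i^k$ are non-negative for all $k\ge1$, and $s_k>0$ implies $s_{kl}>0$ for all $l\ge1$.
\end{enumerate}
The same holds for orthostochastic matrices.
\end{corollary}
Proof: Boyle and Handelman \cite{BH91} proved that (i)--(iii) characterise the non-zero spectra of primitive non-negative real matrices of spectral radius $1$. Such a matrix is diagonally similar to a stochastic one, to which theorem~\ref{thspec} applies. The resulting irreducible matrix is primitive by (i). \hfill$\Box$

\section{Examples} \label{secex}

\subsection{The Fibonacci graph}

Let $F$ have the edges $a=(11)$, $b=(12)$ and $c=(21)$. This graph and its simple random walk are the introductory example of \cite{PTZ03}. No $L^n(F)$ with $n\ge2$ is quantisable, since the path $1\ldots12$ is a vertex of $L^{n-1}(F)$ with in-degree $2$ and out-degree $1$. Corollary~\ref{coall} nevertheless gives an infinite quantisable family with exactly this dynamics. Its topological entropy is $\ln\frac{1+\sqrt5}2$.

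The balancing step can be seen on $L(F)$. The vertices $a,b,c$ have out-degrees $2,1,2$, and the weights are $k=(1,2,1)$. Splitting $b$ according to its two incoming edges gives the balanced graph
\[
 a\to a,\quad a\to b_1,\quad c\to a,\quad c\to b_2,\quad b_1\to c,\quad b_2\to c .
\]

\subsection{Bernoulli processes}

Let $G$ be a single vertex with loops of probabilities $p_1,\ldots,p_r$. By theorem~\ref{thexact}, an exact family exists if and only if every $p_i$ is a unit fraction.

Take loops $a,b,c$ with probabilities $\frac12,\frac13,\frac16$. This is the symbolic dynamics of the map with slopes $2,3,6$, whose transition matrix on six equal intervals is not unistochastic \cite{PZK01}. Three splittings of $L(G)$, starting from $k=(3,2,1)$, give
\[
\begin{array}{lll}
 a_1\to b_1,b_2, & a_2\to a_1,c, & a_3\to a_2,a_3,\\
 b_1\to a_1,a_2,a_3,\quad & b_2\to b_1,b_2,c,\quad & c\to\mbox{all six vertices}.
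\end{array}
\]
The simple random walk on this graph is equivalent to the Bernoulli process, and its stationary distribution is uniform. Balancing it with $k=6/d^+$ gives nine vertices of degree $2$, four of degree $3$ and one of degree $6$. We obtain an exact quantisation of size $36$, and theorem~\ref{thbal} supplies one of every depth.

For two loops of unequal probability, one fixed point has amplitude greater than $1/2$. Theorem~\ref{thhalf} then excludes exact families with any zero-pattern, while theorem~\ref{thlimit} still applies.

\subsection{Processes of maximal entropy}

Let $A^G$ have spectral radius $\lambda$ and period $d$. The process of maximal entropy gives each orbit of period $k$ the amplitude $\lambda^{-k}$. All periods are multiples of $d$, and all large multiples occur. As $\lambda$ is an algebraic integer, condition (i) of theorem~\ref{thexact} holds exactly when $\lambda^d$ is an integer.

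Suppose that $\lambda^d$ is not an integer, as for the Fibonacci graph. A quantisation with metric entropy $\ln\lambda$ would, by uniqueness in (\ref{eqvar}), have the process of maximal entropy as its classical process. Theorem~\ref{thexact} forbids this. So the convergence of entropies in theorem~\ref{thlimit} cannot in general be replaced by equality.

\section{Conclusions} \label{secco}

The regularity condition of \cite{PTZ03} comes from resolving all paths to the same length. With general refinements, every strongly connected digraph has quantisable line-graphs of arbitrary depth. What remains is an arithmetic condition on the process: it can be kept exactly if and only if its amplitudes are reciprocals of integers. No condition remains if the process is only required to emerge in the limit, or if only its non-zero spectrum is prescribed.

Three questions are left open. For propagators without the line-graph pattern we have only the necessary condition of theorem~\ref{thhalf}, and no exact criterion. Theorem~\ref{thlimit} does not control the spectral gap, and theorem~\ref{thspec} does not preserve the topological dynamics; we do not know whether one family can always do both. Finally, corollary~\ref{coqe} concerns eigenvectors, and we make no claim about the eigenvalue statistics of the new families.

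\end{document}
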